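\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CA}{\mathcal A}
\newcommand{\WA}{\underline\omega_{\mathcal A}}
\newcommand{\OA}{\underline\Omega_{\mathcal A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm M}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ord}{\mathrm{ord}}
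\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}
\title{Explicit Kodaira--Spencer maps over Shimura varieties of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the determinant of the Kodaira--Spencer map on normalized integral models of Shimura varieties at primes dividing the level. For the PEL varieties considered by Guo, we give a closed formula for every level at every prime where the algebra is split and, in type A, the CM extension is unramified. This includes $p=2$ and primes ramified in the totally real field. After a finite base extension, we also treat every level inside a hyperspecial subgroup for all Shimura varieties of Hodge type, and every level at every prime for quaternionic Shimura curves over $\QQ$. The last case rests on a computation of the ramification filtration of the Drinfeld tower along the special fiber.
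\end{abstract}

\tableofcontents

\section{Introduction}
This paper determines the image of the Kodaira--Spencer morphism at primes where the level of a Shimura variety is not maximal. Away from the level, Yuan \cite{Yuan} found this image for quaternionic Shimura curves over $\QQ$. Guo \cite[Theorems 1.1 and 1.2]{Guo} extended the computation to PEL Shimura varieties of types A and C. These two theorems hold after inverting $N=2m|\operatorname{disc}(F)|$, where $F$ is the center of the algebra and $m$ is the product of the primes of non-maximal level. They therefore leave open the contribution of the primes dividing $N$ to the comparison of modular heights.

We allow the level at $p$ to be an arbitrary open subgroup. It need not be parahoric, so no local model is available. We compute instead the different over the maximal level along each component of the special fiber.

\subsection{Main results}
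We use the PEL data of \cite{Guo}. Thus $B$ is a central division algebra of degree $n$ over $F$ with a positive involution $*$, and $F^+\subset F$ is the fixed field, of degree $g$. The symplectic $B$-module $V$ has dimension $2rn$ over $F^+$ and contains a self-dual lattice $L$, free over a $*$-stable maximal order $\CO_B$. The datum is of type C, or of type A with all signatures $(r/2,r/2)$. In both cases the reflex field is $\QQ$. Put
\[
(\kappa,d)=\begin{cases}(r+1,\ gr(r+1)/2)&\text{in type C},\\ (r/2,\ gr^2/4)&\text{in type A}.\end{cases}
\]
Let $K^0_p$ be the stabilizer of $L_p=L\otimes\ZZ_p$ in the group of similitudes, and let $\nu$ be the similitude character. Let $K=\prod K_p$ be an open subgroup of $\prod K_p^0$. The Shimura variety $X_K$ has dimension $d$.

Let $\CX_K$ be the normalization in $X_K$ of the moduli stack over $\ZZ$ of principally polarized abelian schemes. This extends the model of \cite{Guo}. It carries an abelian scheme $\CA$, the Hodge bundles $\OA$ and $\WA=\det\OA$, and the reflexive dualizing sheaf $\omega_{\CX_K}$. In \cite[Sections 3.1 and 4.3]{Guo}, the Kodaira--Spencer map is shown to induce an isomorphism on the generic fiber
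\[
\psi:\WA^{\otimes\kappa}\otimes\mathcal C^{-1}\longrightarrow\omega_{X_K}^{\otimes n},
\]
which is an isometry for the Faltings and Petersson metrics. Here $\mathcal C$ is the constant Hermitian line bundle
\[
\mathcal C=\begin{cases}\det(\CO_{F^+})^{\otimes nr(r+1)/2}&\text{in type C},\\
\det(\CO_{F^+})^{\otimes nr^2/4}\otimes\Nm(\det_{\CO_{F^+}}\CO_F)^{\otimes nr(r+2)/8}&\text{in type A},\end{cases}
\]
which we regard as defined over $\ZZ$. For an irreducible component $Z$ of $\CX_K\otimes\FF_p$, write $m_Z$ for its multiplicity and $e_Z$ for the order of $\psi$ along it. The valuation $v$ is always normalized by $v(p)=1$.

We say that $p$ is \emph{of ordinary type} if $B$ is split at all places above $p$ and, in type A, $F/F^+$ is unramified at these places. We allow $p=2$ and arbitrary ramification in $F^+$.

Suppose that $\CA$ is ordinary at the generic point of $Z$. The multiplicative part of $\CA[p^\infty]$ and the level structure give a Lagrangian $\CO_B$-summand $L_Z\subset L_p$, well defined up to $K_p$. Put
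\[
H_Z^0=\{\gamma\in K_p^0:(\gamma-1)L_p\subset L_Z\},\qquad U_Z=H_Z^0\cap\ker\nu,\qquad H_Z=H_Z^0\cap K_p.
\]
We attach to $Z$ the following invariants:
\begin{itemize}
\item the width $w_Z=[U_Z:U_Z\cap K_p]$;
\item the group $\Gamma_Z=\nu(H_Z)\subset\ZZ_p^\times$, and the different $\mathfrak d_Z$ of $\QQ_p(\mu_{p^\infty})^{\Gamma_Z}$ over $\QQ_p$;
\item the number $\varepsilon_Z$, equal to $0$ if the surjection of profinite groups $H_Z\to\Gamma_Z$ splits, and to $1$ otherwise.
\end{itemize}

\begin{theorem}[Types A and C]\label{main1}
Let $p$ be of ordinary type, and let $K_p\subset K_p^0$ be any open subgroup. Then $\CA$ is generically ordinary on every component $Z$ of $\CX_K\otimes\FF_p$, and
\[
m_Z=2^{\varepsilon_Z}[\ZZ_p^\times:\Gamma_Z],\qquad
e_Z=n\Bigl(m_Z\bigl(v(w_Z)+v(\mathfrak d_Z)\bigr)+\varepsilon_Z\Bigr).
\]
Moreover, $\varepsilon_Z=0$ unless $p=2$ and $-1\in\Gamma_Z$.
\end{theorem}

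\begin{corollary}\label{cor global}
Keep the hypotheses of \cite[Theorems 1.1 and 1.2]{Guo}, and let $N_0$ be the product of the primes dividing $N$ that are not of ordinary type. Over $\ZZ[1/N_0]$, the isometry $\psi$ extends to an injection
\[
\WA^{\otimes\kappa}\otimes\mathcal C^{-1}\longrightarrow(\omega_{\CX_K}^{\otimes n})^{\vee\vee}
\]
with image $(\omega_{\CX_K}^{\otimes n}(-D))^{\vee\vee}$. The divisor $D=\sum e_ZZ$ is given by \cite{Guo} at $p\nmid N$ and by Theorem \ref{main1} at $p\mid N$.

In type A, $N_0$ divides $2\Nm(\operatorname{disc}(F/F^+))$. In type C, $N_0$ divides $2$, and no prime has to be inverted if $B$ is split above $2$.
\end{corollary}

Our other results are stated after a base extension. Fix $p$, and put $K_0=K_p^0K^p$ and $W=W(\overline\FF_p)$. By \cite{Epp}, there is a finite extension of discrete valuation rings $\CO/W$ such that the normalization $\overline\CX_K$ of $\CX_K\otimes\CO$ has reduced special fiber. For a component $Z$ of this fiber, put
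\[
\delta_Z=\text{the valuation along $Z$ of the Jacobian of }\ \overline\CX_K\to\overline\CX_{K_0}.
\]
This rational number does not change when $\CO$ is enlarged. The valuation of $\psi$ along $Z$ is its valuation at the maximal level plus $n\delta_Z$. At a prime of ordinary type we will see that $\delta_Z=v(w_Z)$.

The definition of $\delta_Z$ also applies to a Shimura datum $(G,X)$ of Hodge type, of dimension $d$, when $G$ has a reductive model $\mathcal G$ over $\ZZ_p$. We then take $K_p^0=\mathcal G(\ZZ_p)$, let $\CX_{K_0}$ be the smooth canonical model at a place above $p$, and let $\CX_K$ be its normalization in $X_K$. The Kodaira--Spencer map is an isomorphism on $\CX_{K_0}$, so $\delta_Z$ is the valuation of its determinant along $Z$.

Choose a maximal torus $T$ and a Borel subgroup containing it over $\ZZ_p$, and let $\mu$ be the dominant Hodge cocharacter. Let $P\subset\mathcal G$ be the parabolic subgroup whose roots are nonnegative on the Galois average of $\mu$, and let $U$ be its unipotent radical. In Section \ref{sec unramified} we recall a finite flat group scheme $\mathcal U_a$, depending only on $(\mathcal G,\mu,a)$, and show that its geometric generic fiber is $U(\ZZ/p^a)$. For a subgroup $H\subset U(\ZZ/p^a)$, let $\deg H$ be the degree of its schematic closure, defined as in \cite{Fa2}: it is the valuation of the Fitting ideal of the module of invariant differentials.

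\begin{theorem}[Hodge type]\label{main2}
In this setting, with $p$ arbitrary, let $K_p$ be the inverse image of any subgroup $\overline K\subset\mathcal G(\ZZ/p^a)$. The $\mu$-ordinary locus of $\overline\CX_K$ is smooth over $\CO$ and dense in the special fiber. It is a disjoint union of open pieces indexed by $P(\ZZ/p^a)\backslash\mathcal G(\ZZ/p^a)/\overline K$. On the piece indexed by $\gamma$,
\[
\delta_Z=ad-\deg\bigl(U(\ZZ/p^a)\cap\gamma\overline K\gamma^{-1}\bigr).
\]
In particular, at the principal level $p^a$ the dualizing sheaf of $\overline\CX_K$ over $\CO$ is invertible, and equals $p^{-ad}$ times the pull-back of $\omega_{\CX_{K_0}}$.
\end{theorem}

This covers type A in every signature, and also type D. At a prime where $B$ is not split, the answer has a different shape. Let $B$ be an indefinite quaternion division algebra over $\QQ$ of discriminant $d_B$, and let $X_K$ be the Shimura curve of \cite{Yuan}, so that $g=r=1$ and $n=2$. For $p\mid d_B$, identify $K_p^0$ with the unit group of the maximal order $\CO_p$ of $B_p$. Let $\Pi$ be a uniformizer of $\CO_p$, and put
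\[
I_k=\{\beta\in1+\Pi^k\CO_p:\Nrd\beta=1\},\qquad k\geq1.
\]

\begin{theorem}[Shimura curves]\label{main3}
For every prime $p\mid d_B$, every open subgroup $K_p\subset\CO_p^\times$ and every component $Z$,
\[
\delta_Z=\frac p{p+1}\sum_{k\ \mathrm{odd}}\Bigl(1-\frac1{[I_k:I_k\cap K_p]}\Bigr)+\frac1{p+1}\sum_{k\ \mathrm{even}}\Bigl(1-\frac1{[I_k:I_k\cap K_p]}\Bigr).
\]
For $K_p=1+p^a\CO_p$ this equals $a-p^2(1-p^{-3a})/(p^3-1)$.
\end{theorem}

The primes $p\nmid d_B$ are of ordinary type, and the image of $\psi$ at the maximal level is $d_B\,\omega^{\otimes2}$ by \cite[Theorem 1.1]{Yuan}. So for these curves the image of $\psi$ on $\overline\CX_K$ is now determined at all primes and all levels.

Theorem \ref{main3} also shows that the identity $\delta_Z=ad$ at the principal level fails at nonsplit primes. In every dimension, the defect is bounded independently of $a$.

\begin{theorem}[Nonsplit primes]\label{main4}
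For the PEL data above, let $p$ be an odd prime, unramified in $F$, below a nonsplit place of $B$. Let $K_p$ be the kernel of the action of $K_p^0$ on $L/p^aL$, where $a\geq1$. Then every component $Z$ satisfies
\[
|\delta_Z-ad|\leq\frac d{p-1}.
\]
\end{theorem}

By Theorem \ref{main3}, the constant $1/(p-1)$ cannot be replaced by one smaller than $p^2/(p^3-1)$. We do not determine the exact value of $\delta_Z$ in Theorem \ref{main4} when $d>1$. We also do not treat primes ramified in $F/F^+$, nor a nonsplit prime $2$ outside Theorem \ref{main3}.

For levels of unbounded depth, the earlier results known to us concern modular curves. \v Cesnavi\v cius, Neururer and Saha \cite[Propositions 5.6 and 5.12]{CNS} express the integral Kodaira--Spencer isomorphism through differents and compute these for $\Gamma_0$-level. Kling \cite{Kl} treats the principal level. For Hilbert modular varieties, the dualizing sheaf is studied at Iwahori level in \cite{Di} and at level $U_1(p)$ in \cite{DKS}.

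\subsection{Application to modular heights}
We normalize the modular heights $h_\omega$ and $h_{\WA}$ as in \cite[Section 1.2]{Guo}, using the Petersson and Faltings metrics. There the finite-place metrics at the primes dividing $N$ depend on auxiliary extensions. For Shimura curves we can now use the dualizing sheaf at every prime.

\begin{corollary}\label{cor height}
Let $X_K$ be the quaternionic Shimura curve of principal level $M$, where $M$ is any positive integer. Take its normalized model over the ring of integers of a number field large enough that all fibers are reduced. The relative dualizing sheaf is invertible, and
\[
h_\omega(X_K)-h_{\WA}(X_K)=\frac12\log d_B+\log M-\sum_{p\mid d_B,\ p^a\|M}\frac{p^2(1-p^{-3a})}{p^3-1}\log p.
\]
\end{corollary}

\subsection{Idea of the proof and organization}
In $\S$\ref{sec models} we reduce the problem to the computation of a different. At primes of ordinary type, we prove that the ordinary locus is dense and that $\psi$ has order zero at the maximal level.

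In $\S$\ref{sec image} we prove Theorems \ref{main1}, \ref{main2} and \ref{main4}. Over the ordinary locus the level coverings are Kummer coverings of a Serre--Tate torus, as for modular curves in \cite{KM}. Over the $\mu$-ordinary locus we use a torsor under a finite flat group scheme supplied by \cite{GM,MY}. It is a truncated form of the Igusa varieties of \cite{CS,GHH}.

In $\S$\ref{sec Drinfeld} we prove Theorem \ref{main3} and Corollary \ref{cor height}. Following Abbes and Saito \cite{AS}, we measure ramification by the connected components above a shrinking disc. The isomorphism between the Drinfeld and Lubin--Tate towers gives each such component two radii. A count of zeros gives a differential equation relating them, and its solution determines the filtration.

\section{Integral models and the ordinary locus}\label{sec models}
We fix $p$ and put $\FF=\overline\FF_p$. Shrinking $K^p$ gives an \'etale covering at $p$, so we may assume that our models are schemes. We work over $W$.

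\subsection{Change of level}
The morphism $f:\CX_K\to\CX_{K_0}$ is finite, and \'etale on the generic fiber. At the generic point of a component $Z$ with image $Z_0$, duality gives $\omega_{\CX_K}=\mathfrak D^{-1}f^*\omega_{\CX_{K_0}}$, where $\mathfrak D$ is the different. The Hodge bundle and $\psi$ commute with pull-back. Hence
\begin{equation}\label{eq different}
e_Z=\frac{m_Z}{m_{Z_0}}\,e_{Z_0}+n\,\ord_Z(\mathfrak D).
\end{equation}
For a morphism between smooth $\CO$-schemes, $\mathfrak D$ is generated by the Jacobian.

In the rest of this section $p$ is of ordinary type. Let $\mathcal N$ be the moduli scheme of principally polarized abelian schemes with compatible $\CO_B$-action and $K^p$-level structure. It is finite and unramified over the Siegel moduli stack. The variety $X_{K_0}$ is open and closed in its generic fiber, and $\CX_{K_0}$ is the normalization of the closure of $X_{K_0}$.

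We have $\CO_B\otimes\ZZ_p=\M_n(\CO_F\otimes\ZZ_p)$. The involution is adjoint to a unimodular form $Q$, which is symmetric in type C and Hermitian in type A. Thus Morita equivalence preserves perfect pairings.

\subsection{Density of the ordinary locus}
Closely related density theorems are proved in \cite{BH}. We give a direct argument valid for all $p$.

\begin{proposition}\label{density}
The ordinary locus is dense in $\CX_K\otimes\FF$.
\end{proposition}

\begin{proof}
A component of $\CX_K\otimes\FF$ maps onto a subvariety of $\mathcal N\otimes\FF$ of dimension $d$. Let $Y$ be a smooth dense open subset of this subvariety, which we shrink when necessary. Apply Morita equivalence to the de Rham cohomology over $Y$. We get a module $H$ with its Gauss--Manin connection $\nabla$, Hodge submodule $E$ and conjugate submodule $E'$.

Write $\CO_{F^+}\otimes\FF$ as a product of rings $\FF[\pi]/\pi^e$; the integers $e$ add up to $g$. We work with one factor at a time. Then $H$ is locally free of rank $2r$ over $\CO_Y[\pi]/\pi^e$. A generator of the inverse different of $F^+$ at $p$ turns the polarization into a perfect horizontal alternating form over this ring. The submodules $E$ and $E'$ are their own orthogonal complements. In type A, $H=H^+\oplus H^-$ is a sum of two isotropic modules of rank $r$ in duality, and $E^\pm$ has rank $er/2$ over $\CO_Y$.

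\textbf{Step 1.} We show that $E$ is a free direct summand. At a point $y\in Y(\FF)$, the Kodaira--Spencer map embeds $T_yY$ into the sum, over the factors, of the spaces of symmetric $\CO_F$-linear maps $\theta:E_y\to H_y/E_y$. We may assume that all $E\cap\pi^jH$ are subbundles whose formation commutes with passage to fibers. Since $\pi^jH$ is horizontal, every $\theta$ coming from $T_yY$ maps $E_y\cap\pi^jH_y$ into $\pi^j(H_y/E_y)$.

By the Cartan decomposition, there is a basis $x_i$ with $E_y=\bigoplus\langle\pi^{a_i}x_i\rangle$ and $0\le a_i\le e$. The coefficient of $x_j$ in $\theta(\pi^{a_i}x_i)$ then lies in a space of dimension $\max(a_j-a_i,0)$.

In type C we take a symplectic basis $x_{\pm1},\dots,x_{\pm r}$, so $a_i+a_{-i}=e$. By symmetry, the coefficient $(i,j)$ determines the coefficient $(-j,-i)$. Put $b_i=|2a_i-e|$. The possible $\theta$ form a space of dimension at most
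\[
\sum_{i=1}^rb_i+\sum_{1\le i<j\le r}\bigl(|a_i-a_j|+|a_i+a_j-e|\bigr)=\sum_{1\le i\le j\le r}\max(b_i,b_j)\le\frac{er(r+1)}2.
\]
In type A, $\theta$ is determined by its restriction to $E_y^+$. For a basis of $H_y^+$, put $n_c=\#\{i:a_i\geq c\}$. The bound is now
\[
\sum_{i<j}|a_i-a_j|=\sum_{c=1}^en_c(r-n_c)\le\frac{er^2}4.
\]
The right-hand sides add up to $d=\dim T_yY$, so equality holds for every factor. Hence all $a_i$ lie in $\{0,e\}$, and every symmetric $\CO_F$-linear map comes from $T_yY$.

\textbf{Step 2.} The conjugate submodule is a Frobenius twist of the Hodge quotient. So $E'$ is also a free direct summand, with the same ranks as $E$. Denote reduction modulo $\pi$ by a bar. If $Y$ has no ordinary point, then $E+E'\neq H$ for some factor. By Nakayama's lemma, we may assume that $\bar E\cap\bar E'$ is a nonzero subbundle. In type A its two parts have equal rank, since $\bar E^-\cap\bar E'^-$ is the annihilator of $\bar E^++\bar E'^+$ and the signature is balanced.

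Choose nowhere vanishing local sections $x,x'$ of $\bar E\cap\bar E'$. We take $x=x'$ in type C, and $x\in\bar H^+$, $x'\in\bar H^-$ in type A. Since $\bar E'$ is horizontal and isotropic, $\langle\nabla x,x'\rangle=0$. But there is a symmetric $\theta$ with $\langle\theta x,x'\rangle\not\equiv0\pmod\pi$. This contradicts Step 1.
\end{proof}

\subsection{The maximal level}\label{sec maximal}
Let $x$ be an ordinary $\FF$-point of the closure of $X_{K_0}$ in $\mathcal N$. Put $\mathsf T=T_p\CA_x(\FF)$ and
\[
\mathsf S=(\mathsf T\otimes\mathsf T)/\langle u\otimes u'-u'\otimes u,\ \beta u\otimes u'-u\otimes\beta^*u':\beta\in\CO_B\rangle.
\]
By the Serre--Tate theorem \cite[Theorem 2.1]{Ka}, the completion $\operatorname{Spf}R$ of $\mathcal N$ at $x$ parametrizes homomorphisms $q:\mathsf S\to\widehat{\mathbb G}_m$. Moreover $\OA=\mathsf T\otimes R$, and the Kodaira--Spencer pairing sends $u\otimes u'$ to $\dlog q(u\otimes u')$ by \cite[Theorem 3.7.1]{Ka}.

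Put $\Lambda=\CO_{F^+}\otimes W$. In type C, contraction with $Q$ identifies $\mathsf S\otimes W$ with $\operatorname{Sym}^2_\Lambda$ of a free $\Lambda$-module of rank $r$. In type A we have $\CO_F\otimes W=\Lambda\times\Lambda$, and $\mathsf S\otimes W$ is the tensor product of two free $\Lambda$-modules of rank $r/2$. In both cases $\mathsf S\simeq\ZZ_p^d$. Thus $\operatorname{Spf}R$ is a formal torus, and it is also the completion of $\CX_{K_0}$.

\begin{proposition}\label{maximal}
Every component $Z_0$ of $\CX_{K_0}\otimes\FF$ has $m_{Z_0}=1$ and $e_{Z_0}=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{density} we may work over the formally smooth ring $R$. The Kodaira--Spencer pairing identifies the cotangent bundle with $\mathsf S\otimes R$. The construction of $\psi$ from this identification in \cite[Section 3.1]{Guo} uses four ingredients:
\begin{enumerate}[(1)]
\item the formula for the determinant over $\Lambda\otimes_WR$ of a symmetric square or a tensor product;
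\item the element $\det Q$;
\item in type A, the exterior product of the two idempotents of $\Lambda\times\Lambda$;
\item the isomorphism $\det\mathcal F\simeq\Nm(\det_{\Lambda\otimes R}\mathcal F)\otimes\det(\Lambda)^{\otimes k}$, for $\mathcal F$ free of rank $k$ over $\Lambda\otimes R$.
\end{enumerate}
The first holds over any ring. The second is a unit, and the third generates $\det_\Lambda(\CO_F\otimes W)$. The fourth holds for every finite free algebra, \'etale or not, because the determinant over $R$ of a change of basis is the norm of its determinant over $\Lambda\otimes R$. Hence $\psi$ is an isomorphism over $R$.
\end{proof}

\section{Image over the integral model}\label{sec image}

\subsection{Primes of ordinary type}
\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is Proposition \ref{density}. Choose an ordinary closed point of $Z$, and use the notation of Section \ref{sec maximal} at its image.

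\textbf{Step 1.} We describe the covering. Over $R$, the group $\CA[p^\infty]$ is the extension of an \'etale group by a multiplicative group with Kummer class $q$. Let $q_1,\dots,q_d$ be the values of $q$ on a basis of $\mathsf S$. The torsion points generate the extension of $\operatorname{Frac}R$ obtained by adjoining $\mu_{p^\infty}$ and all $q_i^{1/p^j}$. Its Galois group is $\mathsf S^\vee(1)\rtimes\ZZ_p^\times$.

This group acts trivially on $L_p/L_Z$, and $\nu$ restricts to the cyclotomic character. The elements of $U_Z$ are the maps $1+X$ with $X:L_p/L_Z\to L_Z$ symmetric and $\CO_B$-linear. So $U_Z=\mathsf S^\vee(1)$, and the Galois group is $H_Z^0$. The completed local ring of $\CX_K$ is therefore the normalization of $R$ in the fixed field of $H_Z$.

The ring $R$ is a completion of $R_0=W[q_1^{\pm1},\dots,q_d^{\pm1}]$, over which the same radicals have the same Galois group. Normalization commutes with this completion, so we may work over $R_0$. Choose the basis of $\mathsf S$ so that $U_Z\cap K_p=\bigoplus p^{a_i}\ZZ_p(1)$. Then $v(w_Z)=\sum a_i$, and the fixed field of $U_Z\cap K_p$ is generated by $\mu_{p^\infty}$ and the $q_i^{1/p^{a_i}}$. The quotient $\Gamma_Z$ multiplies $q_i^{1/p^{a_i}}$ by a cocycle $c_i:\Gamma_Z\to\mu_{p^\infty}$.

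\textbf{Step 2.} We trivialize the cocycles. Let $E=W[1/p](\mu_{p^\infty})^{\Gamma_Z}$. Unless $p=2$ and $-1\in\Gamma_Z$, the group $\Gamma_Z$ has a topological generator $\gamma\ne1$. Then $H^1(\Gamma_Z,\mu_{p^\infty})=0$, since $\gamma-1$ is surjective on $\mu_{p^\infty}$.

In the remaining case, $\Gamma_Z=\pm(1+2^j\ZZ_2)$ with $j\geq2$, and
\[
H^1(\Gamma_Z,\mu_{2^\infty})=H^1(\{\pm1\},\mu_{2^j})=\ZZ/2.
\]
Let $b=\zeta+\zeta^{-1}$, where $\zeta$ has order $2^{j+1}$. Then $\varpi=b^2$ is a uniformizer of $E$. Hence $b\notin E^\times\mu_{2^\infty}$, and $\gamma\mapsto\gamma(b)/b$ represents the nonzero class.

Put $U'=U_Z\cap K_p$. The boundary map $H^1(\Gamma_Z,U'\otimes\QQ_p/\ZZ_p)\to H^2(\Gamma_Z,U')$ sends $(c_i)$ to the class of the extension $H_Z$. It is injective, because $H^1(\Gamma_Z,\QQ_p(1))=0$. So $\varepsilon_Z=0$ exactly when all $c_i$ are coboundaries. This proves the last assertion of the theorem.

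We can now choose $H_Z$-invariant elements $t_i=b_iq_i^{1/p^{a_i}}$, where $b_i$ is a root of unity if $c_i$ is a coboundary, and $b$ times a root of unity otherwise. The fixed field of $H_Z$ is $E(t_1,\dots,t_d)$, and
\begin{equation}\label{eq dlog}
\dlog q_1\wedge\dots\wedge\dlog q_d=w_Z\,\dlog t_1\wedge\dots\wedge\dlog t_d.
\end{equation}

\textbf{Step 3.} We compute the normalization $R'$ of $R_0$. The Gauss valuation of $R_0$ extends uniquely through the Kummer tower. Its restriction to $E[t_i^{\pm1}]$ is the monomial valuation with $v(t_i)=v(b_i)$, and $R'$ consists of the Laurent polynomials of nonnegative valuation.

If $\varepsilon_Z=0$, then $R'=\CO_E[t_i^{\pm1}]$. Its special fiber has multiplicity $[\ZZ_p^\times:\Gamma_Z]$ over $W$, and $\bigwedge\dlog t_i$ generates $\omega_{R'/\CO_E}$.

If $\varepsilon_Z=1$, we may assume $v(t_1)=v(b)$. Replacing some $t_i$ by $t_i/t_1$, we get $v(t_i)=0$ for $i>1$ without changing \eqref{eq dlog}. Then
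\[
R'=\CO_E[t_1,y^{\pm1},t_2^{\pm1},\dots,t_d^{\pm1}]/(t_1^2-\varpi y).
\]
Here $t_1$ is a uniformizer along $Z$, so the multiplicity is doubled. The sheaf $\omega_{R'/\CO_E}$ is generated by the residue form $\varpi^{-1}\mathrm dt_1\wedge\bigwedge_{i>1}\dlog t_i$. Thus $\bigwedge\dlog t_i$ has order $\ord_Z(\varpi/t_1)=1$.

In both cases $\omega_{R'/W}=\mathfrak d_Z^{-1}\omega_{R'/\CO_E}$. By \eqref{eq dlog},
\[
\ord_Z(\mathfrak D)=m_Z\bigl(v(w_Z)+v(\mathfrak d_Z)\bigr)+\varepsilon_Z.
\]
The theorem follows from \eqref{eq different} and Proposition \ref{maximal}.
\end{proof}

Over a ring $\CO$ containing $\CO_E$ and the $b_i$, the normalization is a disjoint union of tori with coordinates $q_i^{1/p^{a_i}}$. This gives $\delta_Z=v(w_Z)$.

\begin{proof}[Proof of Corollary \ref{cor global}]
The orders of $\psi$ at all prime divisors are now known and nonnegative. Both sheaves are reflexive and $\CX_K$ is normal, so $\psi$ extends with the stated image. The hypotheses of \cite{Guo} force $B$ to be split above every odd prime dividing $N$, which gives the assertions on $N_0$.
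\end{proof}

\begin{example}
At the principal level $p^a$, the extension splits and
\[
\frac{e_Z}{nm_Z}=(d+1)a-\frac1{p-1}.
\]
For the Siegel modular variety, let $K_p$ be the stabilizer modulo $p^c$ of $\langle x_1,\dots,x_r\rangle$, where $x_{\pm i}$ is a symplectic basis. If $L_Z$ is spanned by the vectors $x_i+p^{a_i}x_{-i}$, then
\[
v(w_Z)=\sum_{i\le j}\max(c-a_i-a_j,0).
\]
The correction at $2$ occurs already for the double covering $y^2=2(j-1728)$ of the modular curve. Here $w_Z=2$, $\Gamma_Z=\ZZ_2^\times$ and $\varepsilon_Z=1$. The theorem gives $e_Z=3$, which is indeed the order of $2y$.
\end{example}

\subsection{Shimura varieties of Hodge type}\label{sec unramified}
We work in the setting of Theorem \ref{main2}. Let $\BT_a$ be the stack over $\operatorname{Spf}W$ of $a$-truncated $(\mathcal G,\mu^{-1})$-apertures, the group-theoretic analogues of truncated Barsotti--Tate groups. Let $y$ be the aperture over $W$ induced from the pair $(T,\mu^{-1})$. Let $\mathcal P_a$ be the automorphism group scheme of its truncation. We use the following results.

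\begin{enumerate}
\item[(A1)] The stack $\BT_a$ is smooth of relative dimension zero. Locally, the lifts of an $R$-point to a split square-zero extension $R\oplus M$ form the groupoid attached to the complex $(M\otimes^{\mathbb L}\ZZ/p^a)^d$. See the representability and Grothendieck--Messing theorems in \cite[Section 1.2]{GM}.
\item[(A2)] There is a smooth morphism from the $p$-adic completion of $\CX_{K_0}$ to $\BT_a$. Its \'etale realization is the $\mathcal G(\ZZ/p^a)$-torsor of level structures. See \cite[Sections 1.1 and 1.4]{MY}.
\item[(A3)] The group scheme $\mathcal P_a$ is finite flat, and its classifying stack is the open $\mu$-ordinary locus of $\BT_a$. The inverse image $\mathfrak X$ of this locus is dense in the completion of $\CX_{K_0}$. See \cite[Sections 1.4 and 3.6]{MY}.
\end{enumerate}

We define $\mathcal U_a$ to be the identity component of $\mathcal P_a$. Let $C=\mathbb C_p$.

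\begin{lemma}\label{automorphisms}
The \'etale realization identifies $\mathcal P_a(\CO_C)$ with $P(\ZZ/p^a)$ and $\mathcal U_a(\CO_C)$ with $U(\ZZ/p^a)$. Moreover, $\deg\mathcal P_a=ad$.
\end{lemma}

\begin{proof}
By (A1), the infinitesimal automorphisms with values in $M$ form the module $M[p^a]^d$. So the module of invariant differentials of $\mathcal P_a$ is $(W/p^a)^d$, and the degree is $ad$.

Over $\CO_C$, apertures are described by Breuil--Kisin--Fargues modules. Let $\xi$ generate the ideal of the prism $W(\CO_C^\flat)$. The Frobenius of $y$ is $\mu(\xi)^{-1}$, so
\[
\mathcal P_a(\CO_C)=\{h\in\mathcal G(W_a(\CO_C^\flat)):\varphi(h)=\mu(\xi)h\mu(\xi)^{-1}\}.
\]
Replacing $\mu$ by a Frobenius conjugate, as some conventions require, does not affect the argument. The solutions of the same equation over $W_a(C^\flat)$ are the automorphisms of the \'etale realization. By Lang's theorem there is $t\in T(W(C^\flat))$ with $\varphi(t)=\mu(\xi)t$. These solutions are then the elements $t\gamma t^{-1}$ with $\gamma\in\mathcal G(\ZZ/p^a)$, and we must decide which of them are integral.

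Suppose that $T$ splits over $\ZZ_{p^f}$. For a root $\alpha$,
\[
\varphi^f(\alpha(t))=\alpha(t)\prod_{i=0}^{f-1}\varphi^i(\xi)^{\langle\alpha,\varphi^i\mu\rangle}.
\]
All $\varphi^i\mu$ are dominant, so the exponents are nonnegative for the roots of $P$. Solving successively modulo powers of $p$ gives monic equations, whence $\alpha(t)\in W(\CO_C^\flat)$. For a root of the Levi factor, this applies to $\pm\alpha$, so $\alpha(t)$ is a unit. For a root of $U$, the product maps to a multiple of $p$ in $W(\FF)$, so $\alpha(t)$ maps to zero there.

It follows that $tP(\ZZ_p)t^{-1}$ is integral and that $tU(\ZZ_p)t^{-1}$ specializes to the identity over $\FF$. The $\ZZ/p^a$-points of the Levi factor specialize injectively.

Conversely, suppose that $t\gamma t^{-1}$ is integral. Modulo $p$, the entries of $\operatorname{Ad}(\gamma)$ in a weight basis lie in $\FF$. Conjugation by $t$ multiplies an entry from a weight of $\operatorname{Lie}P$ to a weight outside it by an element of negative valuation. These entries must vanish. So $\gamma$ normalizes $\operatorname{Lie}P$ modulo $p$, and its reduction lies in $P(\FF_p)$. If $\gamma\equiv1+p^iX\pmod{p^{i+1}}$ with $1\le i<a$, the integrality of $\operatorname{Ad}(t)X$ forces $X\in\operatorname{Lie}P$ in the same way. Since $P$ is smooth, induction on $i$ gives $\gamma\in P(\ZZ/p^a)$.
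\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Enlarge $\CO$ so that $\mathcal P_a$ and the \'etale realization of $y$ modulo $p^a$ are constant over its fraction field, and work over $\CO$. Put
\[
\mathfrak I=\mathfrak X\times_{\BT_a,\,y}\operatorname{Spf}\CO.
\]
It is smooth over $\CO$ by (A2), and it is a $\mathcal P_a$-torsor over $\mathfrak X$ by (A3). The \'etale realization maps its generic fiber equivariantly to the torsor of level structures. By Lemma \ref{automorphisms}, this is a reduction of that torsor to $P(\ZZ/p^a)$.

For a double coset $\gamma$, let $\mathcal H_\gamma\subset\mathcal P_a$ be the closure of $P(\ZZ/p^a)\cap\gamma\overline K\gamma^{-1}$. The covering of level $K$ is then the generic fiber of
\[
\coprod_\gamma\mathfrak I/\mathcal H_\gamma\longrightarrow\mathfrak X.
\]
Each quotient is finite over $\mathfrak X$. It is smooth over $\CO$, because it has a finite flat covering by the smooth formal scheme $\mathfrak I$. So this disjoint union is the completion of $\overline\CX_K$ along its $\mu$-ordinary locus. This locus is dense by (A3) and finiteness.

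The relative differentials of a torsor under $\mathcal H$ are the pull-back of the invariant differentials of $\mathcal H$. Hence the Jacobians of $\mathfrak I\to\mathfrak X$ and $\mathfrak I\to\mathfrak I/\mathcal H_\gamma$ have valuations $ad$ and $\deg\mathcal H_\gamma$. The chain rule gives $\delta_Z=ad-\deg\mathcal H_\gamma$. The degree depends only on the identity component, which is the closure of $U(\ZZ/p^a)\cap\gamma\overline K\gamma^{-1}$. The last assertion of the theorem follows by reflexivity.
\end{proof}

\subsection{An estimate at nonsplit primes}
The lower bound below uses the logarithmic differentials of \cite{Co}. The upper bound is a version of Fontaine's ramification bound \cite{Fo}.

\begin{proof}[Proof of Theorem \ref{main4}]
By \cite[Section 2.2]{Guo}, $\CX_{K_0}$ is the flat closure of $X_{K_0}$ in the PEL moduli scheme and has reduced special fiber. It is therefore unramified over the Siegel moduli stack. So the Kodaira--Spencer pairing $\OA\otimes\OA\to\Omega_{\CX_{K_0}}$ is surjective on the smooth locus.

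\textbf{Step 1.} We prove the lower bound. Let $R$ be the local ring of $\overline\CX_K$ at the generic point of $Z$. A point $x\in\CA^t[p^a](R)$ defines a $\mu_{p^a}$-torsor on $\CA_R$, given locally by $p^a$-th roots of units $f_i$. Modulo $p^a$, the forms $\dlog f_i$ glue to a section of $\Omega_{\CA_R/\CO}$. Its image in $\OA/p^a$ is, up to sign, the Hodge--Tate class of $x$; one checks this by writing $[p^a]^*f_i=h_i^{p^a}$ and restricting $\dlog h_i$ to $\CA[p^a]$. This class therefore lifts to a global section of $\Omega_{\CA_R/\CO}/p^a$. The connecting morphism that defines the Kodaira--Spencer map thus kills it modulo $p^a$.

For odd $p$, the cokernel of the linearized Hodge--Tate map over the ring of integers of a complete algebraically closed field is killed by $p^{1/(p-1)}$; see \cite[Th\'eor\`eme II.1.1]{Fa1}. All $p^a$-torsion points are defined over $R$. Hence the Kodaira--Spencer pairing with values in $\Omega_{R/\CO}$ is divisible by $p^{a-1/(p-1)}$. By surjectivity, so is the map $\Omega_{\CX_{K_0}}\otimes R\to\Omega_{R/\CO}$. Taking determinants gives $\delta_Z\geq d(a-\frac1{p-1})$.

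\textbf{Step 2.} We prove the upper bound. Choose a closed point of $Z$ at which $\overline\CX_K$ is smooth and whose image is a smooth point of $\CX_{K_0}$. Lift it to an $\CO_C$-point. We obtain a finite \'etale map $\Delta'\to\Delta$ between residue polydiscs, centered at this lift and its image. Its Jacobian at the origin has valuation $\delta_Z$.

Let $v(\varpi)>a+\frac1{p-1}$, and let $A=\CO_C\langle t_1/\varpi,\dots,t_d/\varpi\rangle$, where the $t_i$ are the coordinates of $\Delta$. The abelian scheme over $A$ is constant modulo $\varpi$. So a $p^a$-torsion point of the central fiber gives a point over $A/\varpi$, which lifts by smoothness to $x\in\CA(A)$. Then $p^ax\in\widehat\CA(\varpi A)$, and the logarithm shows that this group is $p^a\widehat\CA(p^{-a}\varpi A)$. Subtracting a point of $\widehat\CA(p^{-a}\varpi A)$ from $x$ gives a torsion section. It passes through the given point, as $\widehat\CA(p^{-a}\varpi\CO_C)$ is torsion free.

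Thus $\CA[p^a]$ is constant over $A[1/p]$, and $\Delta'\to\Delta$ has a section through the origin over the polydisc of radius $|\varpi|$. By the Cauchy inequalities, the entries of its derivative have valuation at least $-v(\varpi)$. Hence $\delta_Z\le d\,v(\varpi)$. Now let $v(\varpi)$ tend to $a+\frac1{p-1}$.
\end{proof}

\section{Ramification of the Drinfeld tower}\label{sec Drinfeld}
In this section $X_K$ is a quaternionic Shimura curve and $p\mid d_B$. Other ramification filtrations on the Lubin--Tate tower are studied in \cite{We,Fa3}, and the first, tame, Drinfeld covering is described in \cite{Ju}. We need all the wild coverings.

We work with Berkovich spaces over $C=\mathbb C_p$, and write $\mathcal H(\cdot)$ for completed residue fields. Fix rational powers of $p$ in $C$, and put
\[
\rho=\frac p{p+1},\qquad\lambda=\frac1{p^2-1},\qquad\text{so that}\quad1+\lambda=\rho+p\lambda=p^2\lambda.
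\]

\subsection{The two towers}
Write $\CO_p=\ZZ_{p^2}\oplus\ZZ_{p^2}\Pi$, where $\Pi^2=p$ and $\Pi a=\bar a\Pi$. We recall three results.

\begin{enumerate}
\item[(T1)] The completion of $\CX_{K_0}$ is uniformized by Drinfeld's formal model of the half-plane $\mathfrak H\subset\mathbb P^1$. The covering $X_K\to X_{K_0}$ pulls back to the member $\Sigma_{K_p}$ of the Drinfeld tower $(\Sigma_H)$, indexed by the open subgroups $H\subset\CO_p^\times$. The group $\GL_2(\QQ_p)$ permutes the components of the formal model transitively, and its action lifts to the tower up to conjugation by powers of $\Pi$. See \cite{BC}.
\item[(T2)] The limit $\mathcal M$ of the Drinfeld tower is also the limit of the Lubin--Tate tower over the deformation disc $\{v(s)>0\}$ of a one-dimensional formal group of height two. The groups $\CO_p^\times$ and $\GL_2(\ZZ_p)$ act on $\mathcal M$ and commute. Their orbits are the fibers of the equivariant maps $z:\mathcal M\to\mathfrak H$ and $s$, respectively. The map $z$ is the Hodge--Tate period of the universal formal group $\mathcal F$. By the Weil pairing, the stabilizer of any point lies in
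\[
\Theta=\{(\beta,j)\in\CO_p^\times\times\GL_2(\ZZ_p):\Nrd\beta=\det j\}.
\]
See \cite{Fal,Fa1} and \cite[Theorem 7.2.3]{SW}.
\item[(T3)] In the standard coordinates, $[p]_{\mathcal F}(X)=\sum c_iX^i$ with $c_i\in W[[s]]$ and $c_1=p$. We have $p\mid c_i$ for $i<p$, $c_p\equiv s\pmod p$, $c_i\in(p,s)$ for $i<p^2$, and $c_{p^2}\equiv1\pmod{(p,s)}$. The Gross--Hopkins period $\phi$ is an isomorphism from $\{v(s)\geq1/2\}$ onto $\{v(\phi)\geq1/2\}$ fixing $0$. With a suitable convention, $a+b\Pi$ acts by $\phi\mapsto(\bar a\phi+p\bar b)/(b\phi+a)$. See \cite{GH}.
\end{enumerate}

The groups $I_k$ are normal in $B_p^\times$. By (T1), it therefore suffices to compute $\delta_Z$, for all $K_p$, at one compatible system of points above the Gauss point $\eta\in\mathfrak H$.

For $m\geq1$, let $J_m$ be the kernel of $\SL_2(\ZZ_p)\to\SL_2(\ZZ/p^m)$.

\begin{lemma}\label{groups}
\begin{enumerate}[(1)]
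\item We have $[J_m:J_{m+1}]=p^3$. The index $[I_k:I_{k+1}]$ is $p^2$ for odd $k$ and $p$ for even $k$.
\item The commutators of $1+p^m\M_2(\ZZ_p)$ with any set of representatives of $\SL_2(\FF_p)$ topologically generate $J_m$.
\item For odd $k$, the commutators of $1+\Pi^k\CO_p$ with elements of reduced norm one topologically generate $I_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $J_i/J_{i+1}$ embeds in $\mathfrak{sl}_2(\FF_p)$. The quotient $I_i/I_{i+1}$ embeds in $\FF_{p^2}$, and in its trace-zero line when $i$ is even. It suffices to check that the commutators fill these spaces.

The matrices $jXj^{-1}-X$, with $j$ elementary and $X\in\M_2(\FF_p)$, span $\mathfrak{sl}_2(\FF_p)$ for every $p$. Let $i$ be odd, and let $\zeta\in\ZZ_{p^2}^\times$ have order $p+1$. The commutator of $\zeta$ with $1+b\Pi^i$ has leading term $(\zeta^2-1)b\Pi^i$, and $\zeta^2-1$ is a unit. The commutator of $1+a\Pi+\cdots\in I_1$ with $1+b\Pi^i$ has leading term $(a\bar b-b\bar a)\Pi^{i+1}$, and these coefficients fill the trace-zero line.
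\end{proof}

Put $\sigma=s/p^\rho$. Choose $\tilde\eta\in\mathcal M$ above the Gauss point of the disc $\{v(\sigma)\geq0\}$. For functions, a bar denotes the image in the residue field of $\mathcal H(\tilde\eta)$. The location of $z(\tilde\eta)$ is a special case of \cite{Fa3}; we also need the relation between the two reductions.

\begin{lemma}\label{Gauss}
We have $z(\tilde\eta)=\eta$. The elements $\bar z$ and $\bar\sigma^p$ are both separating elements of one function field of one variable over $\FF$. The stabilizer of $\tilde\eta$ is $\Theta$.
\end{lemma}

\begin{proof}
By (T3), the series $p^{-1-\lambda}[p](p^\lambda X)$ is integral on $\{v(\sigma)\geq0\}$ and reduces to $X+\bar\sigma X^p+X^{p^2}$. So at $\tilde\eta$ the basis of $\mathcal F[p]$ has the form $p^\lambda x_1,p^\lambda x_2$, where $\bar x_1,\bar x_2$ form a basis of the roots of this polynomial. The Moore determinant gives $(\bar x_1\bar x_2^p-\bar x_1^p\bar x_2)^{p-1}=1$. Thus $\FF(\bar x_1,\bar x_2)$ is the function field of an irreducible curve $XY^p-X^pY=c$. It is separable over $\FF(\bar\sigma)$ and over $\FF(\bar x_1/\bar x_2)$. The group $\SL_2(\FF_p)$ acts on it and fixes $\bar\sigma$.

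Modulo $p$, the Hodge--Tate map is a homomorphism $h:\mathcal F[p]\to\mathbb G_a$ over $\FF[[s]]$, universal among homomorphisms to vector groups. At $s=0$ it is therefore the quotient map onto $\alpha_p$. So $h\equiv c'X^p$ modulo $(sX,X^{p+1})$, with $c'\in\FF^\times$. Since $p\lambda<\min(1,\rho+\lambda)$, we get $\bar z=(\bar x_1/\bar x_2)^p$ for a suitable coordinate on $\mathbb P^1_{\ZZ_p}$. This proves the first two assertions, with the function field $\FF(\bar x_1^p,\bar x_2^p)$.

The group $\GL_2(\ZZ_p)$ fixes $\eta$, and $\CO_p^\times$ fixes $s(\tilde\eta)$. So the stabilizer of $\tilde\eta$ surjects onto both factors. Its intersection with $\GL_2(\ZZ_p)$ is then normal in $\GL_2(\ZZ_p)$, and it maps onto $\SL_2(\FF_p)$ by the first paragraph. By Lemma \ref{groups}(2), this intersection is $\SL_2(\ZZ_p)$. Hence the stabilizer is $\Theta$.
\end{proof}

\subsection{Discs around the generic point}
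Let $C'$ be a completed algebraic closure of $\mathcal H(\tilde\eta)$, and let $x\in\mathcal M(C')$ be the tautological point. Let $\eta_H$ be the image of $\tilde\eta$ in $\Sigma_H$. It corresponds to a generically smooth component of the normalized formal model; choose an \'etale coordinate $\tau_H$ there.

The residue class $\Delta_H$ of $x$ in $\Sigma_{H,C'}$ is an open unit disc with coordinate $\tau_H-\tau_H(x)$. All its points lie above $\eta_H$. So every $f\in\mathcal H(\eta_H)$ defines an analytic function on $\Delta_H$ of constant valuation $v(f)$. The disc $\Delta_H$ is a finite \'etale covering of $\{v(z-z(x))>0\}$.

For $u>0$, let $V_{u,H}$ be the connected component of $x$ in the inverse image of $\{v(z-z(x))\geq u\}$. It is a closed disc
\[
V_{u,H}=\{v(\tau_H-\tau_H(x))\geq r_H(u)\}\subset\Delta_H.
\]
The limit $V_u\subset\mathcal M_{C'}$ is compact and connected. Let $\xi_u\in V_u$ be the limit of the Gauss points of these discs. The set $V_u$ and the point $\xi_u$ have the same stabilizer $\Theta^u\subset\Theta$. Put
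\[
I^u=\Theta^u\cap\CO_p^\times,\qquad J^u=\Theta^u\cap\GL_2(\ZZ_p).
\]
These groups decrease with $u$. The degree of $V_{u,H}$ over its image is $[I^u:I^u\cap H]$. The Newton polygon of $z-z(x)$ therefore gives
\begin{equation}\label{eq Herbrand}
\frac{\mathrm du}{\mathrm dr_H}=[I^u:I^u\cap H]
\end{equation}
away from the break points.

Now put $S=\sigma-\sigma(x)$. The union of the fields $\mathcal H(\eta_H)$ is dense in $\mathcal H(\tilde\eta)$. So $S$ is a uniform limit of analytic functions $S_H$ on $\Delta_H$, bounded by $1$ and vanishing at $x$. Define
\[
w(u)=v(S(\xi_u))=\min_{V_u}v(S)>0.
\]
This is finite, since $V_u$ is connected and not a point, while the fibers of $s$ are profinite. As the $S_H$ have no constant term, $s(\xi_u)$ is the Gauss point of the disc
\[
\mathcal B_w=\{v(s-s(x))\geq\rho+w\},\qquad w=w(u).
\]

For $w>0$ and $m=\lceil w\rceil$, put $k(w)=2m-1$ if $w\le m-\rho$, and $k(w)=2m$ otherwise. Let $\tilde I_k$ and $\tilde J_m$ be the norm-one subgroups of $\ZZ_p^\times(1+\Pi^k\CO_p)$ and $\ZZ_p^\times(1+p^m\M_2(\ZZ_p))$. Taking the scalar part gives
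\begin{equation}\label{eq scalars}
[\tilde I_{2m-1}:I_{2m-1}]=[\tilde I_{2m}:I_{2m}]=[\tilde J_m:J_m]=\#\{c\in(\ZZ/p^m)^\times:c^2=1\}.
\end{equation}

\begin{lemma}\label{Goursat}
Put $m=\lceil u\rceil$ and $k=k(w(u))$. Then $I^u$ is open in $\tilde I_k$, $J^u$ is open in $\tilde J_m$, and
\[
[\tilde I_k:I^u]=[\tilde J_m:J^u].
\]
Moreover $J^u\supset J_m$, and $I^u\supset I_k$ if $k$ is odd.
\end{lemma}

\begin{proof}
An element $\theta\in\Theta$ lies in $\Theta^u$ exactly when $\theta x\in V_{u,H}$ for every normal open $H$. Equivalently, $v(\theta^*f-f)\geq r_H(u)$ for all such $H$ and all integral $f\in\mathcal H(\eta_H)$. This condition is invariant under conjugation, so $\Theta^u$ is normal in $\Theta$.

By (T2), the two projections of $\Theta^u$ are the stabilizers of $s(\xi_u)$ and $z(\xi_u)$. Since $z(x)$ has transcendental reduction, the stabilizer of $z(\xi_u)$ is $\ZZ_p^\times(1+p^m\M_2(\ZZ_p))$. Since $\phi(x)/p^\rho$ has transcendental reduction, (T3) gives, for $\beta=a+b\Pi$,
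\[
v(\beta\phi(x)-\phi(x))=\rho+\min\Bigl(v(a-\bar a),\ v(b)+\frac1{p+1}\Bigr).
\]
So the stabilizer of $s(\xi_u)$ is $\ZZ_p^\times(1+\Pi^k\CO_p)$.

The norm-one subgroup of $\Theta^u$ thus surjects onto $\tilde I_k$ and $\tilde J_m$. Goursat's lemma gives $\tilde I_k/I^u\simeq\tilde J_m/J^u$. By normality, $\Theta^u$ contains its commutators with the norm-one subgroups of the two factors. Lemma \ref{groups} then gives $J^u\supset J_m$, and $I^u\supset I_{k'}$ for every odd $k'\geq k$.
\end{proof}

\begin{lemma}\label{Krasner}
If $m=\lceil w(u)\rceil$, then $J^u\subset J_m$.
\end{lemma}

\begin{proof}
Put $w=w(u)>m-1$. It suffices to show that $\mathcal F[p^m]$ is constant over $\mathcal B_w$. The connected set $V_u$ then lies in one sheet of the covering of level $p^m$, and $\GL_2(\ZZ/p^m)$ permutes these sheets freely.

The series $p^{-1-\lambda}[p](p^\lambda X)=X+\cdots$ is integral on $\mathcal B_w$. So for $c>\lambda$, $[p]$ maps the functions on $\mathcal B_w$ of valuation at least $c$ bijectively onto those of valuation at least $c+1$.

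Let $y_0=0,\ y_1\neq0,\ \dots,\ y_m$ be torsion points at $s(x)$ with $[p]y_i=y_{i-1}$. We construct functions $y_i'$ on $\mathcal B_w$ extending them, with $y_0'=0$, $[p]y_i'=y_{i-1}'$ and
\[
v(y_i'-y_i)\geq w+\lambda-(i-1).
\]
Regard $y_i$ as a constant function. By (T3) and $v(y_1)=\lambda$, the function $[p]y_1$ has valuation at least $\rho+w+p\lambda=w+\lambda+1$. For $i\geq2$, the function $[p]y_i-y_{i-1}$ has valuation at least $\rho+w\geq\lambda+w$. By induction, $y'_{i-1}-_{\mathcal F}[p]y_i$ has valuation at least $w+\lambda-i+2$ and vanishes at $s(x)$. As $w>i-1$, it equals $[p]e$ for a function $e$ of valuation at least $w+\lambda-i+1$ vanishing at $s(x)$. Take $y_i'=y_i+_{\mathcal F}e$.
\end{proof}

\subsection{Comparison of the two radii}
Normalize Haar measures on the two norm-one groups by $\vol(I_1)=\vol(J_1)=1$.

\begin{lemma}\label{slope}
The function $w(u)$ is continuous and piecewise linear. We have $w(u)=u/p$ for small $u$, and away from the break points
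\[
\frac{\mathrm dw}{\mathrm du}=\frac1p\cdot\frac{\vol(\tilde J_{\lceil u\rceil})}{\vol(\tilde I_{k(w)})}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We prove the formula up to a constant by counting zeros. Fix $0<u_0<u_1$. The inverse image of $\{v(z-z(x))\geq u_1\}$ in $V_{u_0}$ is a disjoint union of $[I^{u_0}:I^{u_1}]<\infty$ compact translates of $V_{u_1}$. So $V_{u_1}$ is a neighborhood of $x$ in $V_{u_0}$.

By (T2), the zero set of $S$ in $V_{u_0}$ is $J^{u_0}x$. The finite union of the sets $jV_{u_1}$, for $j\in J^{u_0}/J^{u_1}$, is a neighborhood of this zero set. By compactness there is $A\geq w(u_1)$ with $v(S)\le A$ on the complement of this union in $V_{u_0}$.

Choose a normal open $H$ whose norm-one elements lie in $I^{u_1}$, and so small that some $S_H$ satisfies $v(S-S_H)>A$. Let $u_0\le u\le u_1$ and $j\in J^{u_0}$. Suppose that $jV_{u,H}$ meets $V_{u,H}$. Then the two discs are equal, so $(\beta,j)\in\Theta^u$ for some $\beta\in H$. Since $\Nrd\beta=\det j=1$, we get $\beta\in I^{u_1}$, and hence $j\in J^u$. Therefore the discs $jV_{u_1,H}$, for $j\in J^{u_0}/J^{u_1}$, are disjoint. Exactly $[J^u:J^{u_1}]$ of them lie in $V_{u,H}$, and the others do not meet it.

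The function $S_H$ has no zero in $V_{u_0,H}$ outside these discs. Since $j^*S=S$, we have $v(j^*S_H-S_H)>w(u_1)$. So $S_H$ has the same positive number $e$ of zeros in each of them. Its Newton polygon gives $\mathrm dw/\mathrm dr_H=e\,[J^u:J^{u_1}]$. Combining this with \eqref{eq Herbrand} and Lemma \ref{Goursat}, we get
\[
\frac{\mathrm dw}{\mathrm du}=c\,\frac{\vol(J^u)}{\vol(I^u)}=c\,\frac{\vol(\tilde J_{\lceil u\rceil})}{\vol(\tilde I_{k(w)})}
\]
on $[u_0,u_1]$, for a constant $c>0$. Comparing overlapping intervals shows that $c$ does not depend on $u_0$ and $u_1$.

\textbf{Step 2.} We determine $c$. Lift the irreducible relation between $\bar z$ and $\bar\sigma^p$ to $\Phi\in\CO_C[X,Y]$. By Lemma \ref{Gauss}, both partial derivatives of $\Phi$ are units at $(z,\sigma^p)$. Choose $0<\epsilon<1$ with $v(\Phi(z,\sigma^p))>\epsilon$ at $\tilde\eta$. The same inequality holds at $x$ and at $\xi_u$, which lie above $\tilde\eta$.

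For $u<\epsilon$, the Taylor expansion at $x$ shows that $\sigma^p-\sigma(x)^p$ has valuation $u$ at $\xi_u$. This function is congruent to $S^p$ modulo $p$, so $w(u)=u/p$. For small $u$ the ratio of volumes is $1$ by \eqref{eq scalars}. Hence $c=1/p$.
\end{proof}

\begin{proposition}\label{filtration}
For every $m\geq1$,
\[
I^u=\begin{cases}I_{2m-1},&m-1<u\le m-\frac1{p+1},\\[1mm] I_{2m},&m-\frac1{p+1}<u\le m.\end{cases}
\]
\end{proposition}

\begin{proof}
Suppose that $\lceil u\rceil=\lceil w\rceil=m$. By \eqref{eq scalars} and Lemma \ref{groups}(1), the slope in Lemma \ref{slope} is $1/p$ when $k(w)=2m-1$, and $p$ when $k(w)=2m$.

Put $w(0)=0$, and assume inductively that $w(m-1)=m-1$. Then $w$ has slope $1/p$ until it reaches $m-1+\frac1{p+1}$, which happens at $u=m-\frac1{p+1}$. It then has slope $p$, and reaches $m$ at $u=m$. Thus $\lceil w(u)\rceil=\lceil u\rceil$ for all $u$, and $k=k(w(u))$ is the index in the statement.

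Lemmas \ref{Goursat} and \ref{Krasner} now give $J^u=J_m$. By Lemma \ref{Goursat} and \eqref{eq scalars}, $I^u$ and $I_k$ have the same index in $\tilde I_k$. If $k$ is odd, then $I^u\supset I_k$, so they are equal. If $k$ is even, the odd case and monotonicity give $I^u\subset I_{k-1}\cap\tilde I_k=I_k$, and again they are equal.
\end{proof}

\subsection{The different and the heights}
\begin{proof}[Proof of Theorem \ref{main3}]
Take $H=K_p$, and expand $z-z(x)$ as a power series in $\tau_H-\tau_H(x)$. Its linear coefficient is the value of $\mathrm dz/\mathrm d\tau_H$ at $x$, which has valuation $\delta_Z$. So $u-r_H(u)=\delta_Z$ for large $u$, while $r_H(u)\to0$ as $u\to0$. By \eqref{eq Herbrand},
\[
\delta_Z=\int_0^\infty\Bigl(1-\frac1{[I^u:I^u\cap K_p]}\Bigr)\mathrm du.
\]
Proposition \ref{filtration} turns this into the stated sum.

For $K_p=1+p^a\CO_p$, the terms with $k>2a$ vanish. For $1\le i\le a$, the terms $k=2i-1$ and $k=2i$ add up to
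\[
1-p^{-3(a-i)}\Bigl(\frac p{p+1}\cdot\frac1{p^2}+\frac1{p+1}\Bigr)=1-p^{-1-3(a-i)}.
\]
Summing over $i$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor height}]
Let $p^a\|M$. If $p\nmid d_B$, then $\delta_Z=v(w_Z)=a$. If $p\mid d_B$, then $\delta_Z$ is given by Theorem \ref{main3}. In both cases $\delta_Z$ is a number $\delta_p$ depending only on $p$.

By reflexivity, the dualizing sheaf is therefore the pull-back of the invertible dualizing sheaf at the maximal level, twisted by a divisor on the base of normalized degree $\sum_p\delta_p\log p$. This twist adds its degree to $h_\omega$, and both heights are unchanged by pull-back. At the maximal level, $\psi$ is an isometry with image $d_B\,\omega^{\otimes2}$ by \cite[Theorem 1.1]{Yuan}, so the difference of the heights there is $\frac12\log d_B$. Adding the two contributions gives the formula.
\end{proof}

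\end{document}
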